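# Stability of planar contact waves in $\mathbb R^3$: a short proof by one low Mach number estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li, Wu and Xu proved that weak planar contact waves of the compressible Navier–Stokes equations are stable under small $H^4(\mathbb R^3)$ perturbations. We give a short proof of their theorem, with faster decay rates. It rests on one energy estimate in Sobolev norms scaled to the width of the contact layer. We use this estimate twice: on $\mathbb R$ to construct the planar solution, and on $\mathbb R^3$ to prove its stability. No earlier stability theorem is used.

## 1. Introduction

### 1.1. The theorem

Consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho D_uu+\nabla p=\mathcal Lu,\qquad c_v\rho D_u\theta+p\operatorname{div}u=\kappa\Delta\theta+\mathcal Q(u),\tag{1.1}
$$
where $D_u=\partial_t+u\cdot\nabla$, $p=R\rho\theta$, and
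$$
\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div},\qquad \mathcal Q(u)=\tfrac\mu2|\nabla u+\nabla u^\top|^2+\lambda(\operatorname{div}u)^2 .
$$
The constants satisfy $R,c_v,\mu,\kappa>0$ and $2\mu+3\lambda\ge0$. Put
$$
\gamma=1+\frac R{c_v},\quad \beta=\frac{\gamma-1}\gamma,\quad \nu=2\mu+\lambda,\quad k=\frac{\kappa}{c_v+R},\quad \tau=1+t,\quad y=\frac{x_1}{\sqrt\tau}.
$$

Let $p_*=R\rho_-\theta_-=R\rho_+\theta_+$ and $\delta=|\rho_+-\rho_-|+|\theta_+-\theta_-|$. Let $\tilde\rho_0$ be the positive monotone solution of
$$
k(\log\tilde\rho_0)''+\tfrac y2\tilde\rho_0'=0,\qquad \tilde\rho_0(\pm\infty)=\rho_\pm
$$
(see [DP]). The *contact profile* is
$$
\tilde\rho=\tilde\rho_0(y),\qquad \tilde u=k\,\partial_1(1/\tilde\rho),\qquad \tilde\theta=\frac{p_*}{R\tilde\rho}-\frac{\tilde u^2}{2c_v}.
$$
The *planar solution* $(\bar\rho,\bar u,\bar\theta)(t,x_1)$ is the exact solution of (1.1) that equals $(\tilde\rho,\tilde ue_1,\tilde\theta)$ at $t=0$. For another solution $(\rho,u,\theta)$, set
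$$
U=(\phi,\psi,\zeta)=(\rho-\bar\rho,\,u-\bar u,\,\theta-\bar\theta),\qquad q=\log\frac p{\bar p},\qquad h=\gamma\bar\theta\Big[\Big(\frac\theta{\bar\theta}\Big)^{1/\gamma}\Big(\frac{\bar\rho}\rho\Big)^{\beta}-1\Big].
$$
Write $\|\cdot\|$ for the $L^2$ norm. Given $\alpha_0>0$, define
$$
\begin{aligned}
\omega&=\tau^{-1}+(1+\tau e^{-\alpha_0y^2})^{-1},\\
\mathcal N&=\|(q,\psi,\sqrt\omega\,h,\nabla U)\|^2+\tau\|\nabla(q,\psi)\|^2+\tau\|\nabla^2U\|_{H^2}^2,\\
\mathcal D&=\|(\nabla q,\nabla\psi,\sqrt\omega\,\nabla h,\sqrt{-\omega_t}\,h,\nabla^2U)\|^2\\
&\qquad+\tau\big(\|\nabla^2(q,\psi)\|^2+\|\nabla^3\phi\|_{H^1}^2+\|\nabla^3(\psi,\zeta)\|_{H^2}^2\big).
\end{aligned}
$$
The weight is that of [HLWX], and $\mathcal N,\mathcal D$ are equivalent to the functionals with the same names there.

**Theorem 1.** *Let $\mathcal K\subset(0,\infty)^2$ be compact, and fix a sufficiently small $\alpha_0>0$. There are $\delta_0,\varepsilon_0,C_0,C>0$, depending only on $\mathcal K$, $\alpha_0$ and the physical constants, with the following property. Suppose that*
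$$
(\rho_\pm,\theta_\pm)\in\mathcal K,\qquad 0<\delta\le\delta_0,\qquad \varepsilon=\|U(0)\|_{H^4(\mathbb R^3)}\le\varepsilon_0 .
$$
*Then the planar solution is global. System (1.1) has a unique global solution such that $\inf_{t,x}\rho>0$, $\inf_{t,x}\theta>0$ and, for every $T<\infty$,*
$$
U\in C([0,T];H^4),\qquad(\psi,\zeta)\in L^2(0,T;H^5),\qquad \nabla\phi,\ U_t\in L^2(0,T;H^3).
$$
*With $\eta=C_0\delta<1/8$, for all $t\ge0$,*
$$
\|h\|_\infty+\sum_{j=0}^2\tau^{j/2}\|\nabla^jU\|_\infty\le C\varepsilon\tau^{-1/4+\eta},\qquad
\sum_{j=0}^1\tau^{j/2}\|\nabla^j(q,\psi,p-\bar p)\|_\infty\le C\varepsilon\tau^{-3/4+\eta},\tag{1.2}
$$
$$
\tau^{-2\eta}\mathcal N(t)+\int_0^t(1+t')^{-2\eta}\mathcal D(t')\,dt'\le C\varepsilon^2.\tag{1.3}
$$

### 1.2. Previous results and what is new

One-dimensional stability is due to Huang, Matsumura and Xin [HMX] and to Huang, Xin and Yang [HXY]. Liu, Wang and Xu [LWX] obtained optimal decay rates. Duan, Huang, Li and Xu [DHLX] treated $\mathbb R\times\mathbb T^2$.

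We know of two results in $\mathbb R^3$.

* Huang, Li, Wu and Xu [HLWX, Theorem 1.1] proved Theorem 1 with the weaker exponents in the table below. They take the global existence and low-order estimates of the planar solution from [DHLX].
* Li and Liu [LL1] allow large planar backgrounds and $H^2$ perturbations, which we do not treat. They obtain the rate $\tau^{-1/20}$, using a companion paper [LL2] and a decomposition in transverse frequency.

| | [HLWX] | Theorem 1 |
|---|---|---|
| loss $\eta$ | $C\sqrt\delta$ | $C\delta$ |
| $U,\ h$ in $L^\infty$ | $\tau^{-1/4+\eta}$ | $\tau^{-1/4+\eta}$ |
| $q,\ \psi,\ p-\bar p,\ \nabla U$ in $L^\infty$ | $\tau^{-1/2+\eta}$ | $\tau^{-3/4+\eta}$ |
| $\nabla^2U$ in $L^\infty$ | $\tau^{-1/2+\eta}$ | $\tau^{-5/4+\eta}$ |

Increasing $\eta$ only weakens (1.2) and (1.3), and the energy in [HLWX] is equivalent to $\mathcal N$. So Theorem 1 contains [HLWX, Theorem 1.1] in full.

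Our main contribution is the simpler proof. One estimate, Proposition 2, covers both dimensions and all derivative orders, and one product rule bounds all its error terms. It replaces the one-dimensional eighth-order hierarchy of [HLWX], together with their separate zeroth-order, first-order, higher-order and density estimates in three dimensions. We need no characteristic diagonalization, heat-kernel inequality or relative entropy identity. Apart from standard Sobolev space facts, we quote only the existence of $\tilde\rho_0$ and classical local well-posedness.

### 1.3. The idea, and sources

At time $t$ the contact layer has width $\sqrt\tau$ and velocity $O(\tau^{-1/2})$. It is therefore a flow of Mach number $\tau^{-1/2}$; compare [HWW]. We count each derivative as $\tau^{-1/2}$, and we allow the temperature perturbation to be $\sqrt\tau$ times larger than $(q,\psi)$.

In these norms only one variable coefficient has to be kept, the factor $\theta$ in $\theta\nabla q$. Only one error term needs special information about the background, namely $\zeta\nabla\log\bar p$.

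We borrow several devices.

* The logarithmic unknowns, the unequal norms and the effective velocity $u-k\nabla\theta$ are used by Alazard [Al] for the low Mach number limit.
* Differentiating with powers of the acoustic operator, and estimating a weighted curl separately, is due to Métivier and Schochet [MS].
* The cross terms that recover dissipation go back to Matsumura and Nishida [MN].
* Antiderivatives with monotone weights go back to Goodman [Go]. For antiderivatives in the contact wave problem see [HMX, LWX, DHLX].
* From [HLWX] we keep the exact planar background, the weight $\omega$ on the entropy, and the use of local decay of the background sound waves.

## 2. Preliminaries

**Units.** Divide $\rho$ by $\rho_-$, $\theta$ by $\theta_-$, and $u$ and $x$ by $\sqrt{R\theta_-}$. This preserves the form of (1.1) and of the profile. It changes $\mu,\lambda,\kappa,\alpha_0,\delta$ and all norms by factors that are bounded above and below on $\mathcal K$. So we assume
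$$
R=p_*=\rho_-=\theta_-=1,\qquad 0<\alpha_0\le1/(64k).
$$
Constants $c,C>0$ and those in $\lesssim$, $\sim$, $O(\cdot)$ are independent of $t,\delta,\varepsilon$ and of the small parameter $\sigma$ below. System (1.1) becomes
$$
\begin{gathered}
D_u\log\rho+\operatorname{div}u=0,\qquad D_uu+\theta\nabla\log p=\rho^{-1}\mathcal Lu,\\
D_u\log\theta+(\gamma-1)\operatorname{div}u=\gamma\mathcal H,\qquad \mathcal H=p^{-1}\big(k\Delta\theta+\beta\mathcal Q(u)\big).
\end{gathered}\tag{2.1}
$$
We work on $\mathbb R^n$ with $n\in\{1,3\}$. For $n=1$, $\mathcal Lu=\nu u_{xx}$ and $\mathcal Q(u)=\nu u_x^2$.

**Scaled norms.** Let $\nabla^jf$ be the full tensor of $j$-th derivatives. For integers $r$ and $l\ge2$ put
$$
\|f\|_r=\|(1-\tau\Delta)^{r/2}f\|,\qquad [\xi]_l=\sup_{x\in\mathbb R^n}\|\xi(\sqrt\tau\,\cdot)\|_{H^l(x+(0,1)^n)} .
$$
A finite subscript always refers to these norms, never to $L^p$. For $r\ge0$ we have $\|f\|_r^2\sim\sum_{j\le r}\tau^j\|\nabla^jf\|^2$. A function of $x_1$ has the same norm $[\,\cdot\,]_l$ on $\mathbb R$ and on $\mathbb R^3$. We use the rules
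$$
\|\nabla f\|_r\le\tau^{-1/2}\|f\|_{r+1},\qquad[\nabla\xi]_l\lesssim\tau^{-1/2}[\xi]_{l+1},\qquad\|f\|_\infty\lesssim[f]_l\lesssim\tau^{-n/4}\|f\|_l,\tag{2.2}
$$
$$
\|\xi f\|_r\lesssim[\xi]_l\|f\|_r\quad(|r|\le l),\qquad[\xi\xi']_l\lesssim[\xi]_l[\xi']_l.\tag{2.3}
$$
By scaling it suffices to check them for $\tau=1$. Then (2.2) is immediate from Sobolev's inequality. For (2.3), use $H^2\cdot L^2\subset L^2$ and $H^1\cdot H^1\subset L^2$ on unit cubes, and duality if $r<0$. This argument bounds each term of Leibniz' formula separately.

If $[f]_l$ is small, power series show that each of $e^f-1$, $\log(1+f)$ and $(1+f)^{-1}-1$ has the form $\xi f$ with $[\xi]_l\lesssim1$.

**The profile.** The function $\Gamma=(\log\tilde\rho_0)'$ solves $k\Gamma'=-\frac y2\tilde\rho_0\Gamma$, and $\frac12\le\tilde\rho_0\le2$. Hence $\Gamma(y)/\Gamma(0)$ lies between $e^{-y^2/2k}$ and $e^{-y^2/8k}$. Since $\int\Gamma=\log\rho_+$, we get $\Gamma(0)=O(\delta)$. Each derivative of $\tilde\rho_0$ is $\Gamma$ times a polynomial in $y,\tilde\rho_0,\Gamma$. So, with $c_0=1/(16k)$,
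$$
|y^i\tilde\rho_0^{(j)}(y)|\le C_{ij}\,\delta e^{-c_0y^2}\qquad(i\ge0,\ j\ge1).\tag{2.4}
$$

## 3. The energy estimate

Fix an integer $m\ge3$. In this section $(\bar\rho,\bar u,\bar\theta)$ is a general *reference state*. It solves (2.1) with $\bar{\mathcal H}$ replaced by $\bar{\mathcal H}+\mathcal R$, for some residual $\mathcal R$. For a solution $(\rho,u,\theta)$ of (2.1), define $\phi,\psi,\zeta,q$ as before, and put
$$
a=\log(\rho/\bar\rho),\qquad b=\log(\theta/\bar\theta),\qquad V=(a,\psi,b).
$$
Thus $q=a+b$.

**Local theory.** The system for $V$ is a transport equation for $a$ coupled to a strongly parabolic system with principal part $\rho^{-1}(\mathcal L\psi,\gamma k\Delta b)$. In both applications, the reference state enters only through coefficients with bounded derivatives and the source $\mathcal R\in C_tH^m$. The classical local theory [VH, MN] gives, for $V(0)\in H^{m+1}$, a unique solution with
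$$
V\in C([0,T];H^{m+1}),\qquad(\psi,b)\in L^2(0,T;H^{m+2}),\qquad V_t\in L^2(0,T;H^m).
$$
It continues as long as $\|V\|_{H^{m+1}}$ stays bounded. The energy identities below hold in this class by mollification, with Friedrichs' lemma for the top derivatives of $a$.

**Statement.** Define
$$
\begin{aligned}
N_0^2&=\|(q,\psi)\|_m^2+\|\nabla V\|_m^2,& N^2&=N_0^2+\tau^{-1}\|V\|^2,\\
M_0^2&=\|\nabla(q,\psi)\|_m^2+\|\nabla^2(\psi,b)\|_m^2,\qquad& M^2&=M_0^2+\tau^{-1}N^2 .
\end{aligned}
$$
By Plancherel's theorem and $a=q-b$,
$$
\|V\|_{m+1}\lesssim\sqrt\tau N,\quad\|(q,\psi)\|_{m+1}\lesssim\sqrt\tau M,\quad\|(\psi,b)\|_{m+2}\lesssim\tau M,\quad \tau M^2\lesssim\tau M_0^2+\|V\|^2.\tag{3.1}
$$
We assume, for some $\sigma=\sigma(t)$, that
$$
[(\bar\rho-1,\bar\theta-1)]_{m+2}+\sqrt\tau\,[(\bar u,\bar p-1)]_{m+2}+\tau[\mathcal R]_m+\tau^{1/2-n/4}N\le\sigma .\tag{3.2}
$$
Errors are measured by
$$
B=\sigma M+F,\qquad F=\sqrt\tau\,\big(\|\zeta\nabla\log\bar p\|_{m-1}+\|\mathcal R\|_m\big).
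$$

**Proposition 2.** *There are constants $\sigma_0,\vartheta\in(0,1)$ and a functional $E(t)$ such that, while (3.2) holds with $\sigma\le\sigma_0$,*
$$
cN_0^2-C\sigma N^2\le E\le CN^2,\tag{3.3}
$$
$$
E'+cM_0^2\le CBM,\tag{3.4}
$$
$$
\big((1+\vartheta t)E\big)'+c\tau M_0^2\le C\tau BM+C\|V\|^2.\tag{3.5}
$$

*Proof.* **Step 1: the equations.** Subtracting the two copies of (2.1) gives
$$
\begin{aligned}
a_t+u\cdot\nabla a+\operatorname{div}\psi&=f_a,\\
\psi_t+\theta\nabla q-\mathcal L\psi&=f_\psi,\\
b_t+(\gamma-1)\operatorname{div}\psi-\gamma k\Delta b&=f_b,\\
q_t+\gamma\operatorname{div}(\psi-k\nabla\zeta)&=f_q .
\end{aligned}\tag{3.6}
$$
The last equation is the sum of the first and third. Here $\mathcal H-\bar{\mathcal H}=k\Delta\zeta+f_0$, and
$$
\begin{aligned}
f_0&=k(p^{-1}-1)\Delta\zeta+\beta p^{-1}\big(\mathcal Q(u)-\mathcal Q(\bar u)\big)+(e^{-q}-1)\bar{\mathcal H},\\
f_a&=-\psi\cdot\nabla\log\bar\rho,\\
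f_\psi&=(\rho^{-1}-1)\mathcal L\psi+\bar\rho^{-1}(e^{-a}-1)\mathcal L\bar u-u\cdot\nabla\psi-\psi\cdot\nabla\bar u-\zeta\nabla\log\bar p,\\
f_b&=\gamma(f_0-\mathcal R)+\gamma k\Delta(\zeta-b)-u\cdot\nabla b-\psi\cdot\nabla\log\bar\theta,\\
f_q&=\gamma(f_0-\mathcal R)-u\cdot\nabla q-\psi\cdot\nabla\log\bar p .
\end{aligned}
$$

By (2.2), (3.1) and (3.2), and by (2.1) for the last term,
$$
[(\rho-1,\theta-1,u)]_{m+1}+\sqrt\tau\,[(u,p-1)]_m+\tau[\theta_t]_{m-1}\lesssim\sigma.\tag{3.7}
$$
Also $|\zeta-b|\lesssim\sigma|b|$ and $\nabla(\zeta-b)=(\theta-1)\nabla b+(e^b-1)\nabla\bar\theta$. Hence
$$
\|\zeta-b\|_r\lesssim\sigma\|b\|_r\qquad(0\le r\le m+2).\tag{3.8}
$$
The coefficients in the error terms therefore satisfy
$$
\begin{gathered}
{}[(u,\nabla u,p^{-1}-1)]_m+[(\nabla\log\bar\rho,\nabla\log\bar\theta)]_{m+1}\lesssim\sigma\tau^{-1/2},\\
[(\nabla\bar u,\nabla\log\bar p,\bar{\mathcal H},\partial_t\log\bar\theta)]_m\lesssim\sigma\tau^{-1},\qquad[\mathcal L\bar u]_m\lesssim\sigma\tau^{-3/2}.
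\end{gathered}
$$
The factors they multiply satisfy
$$
\begin{gathered}
\|\nabla^2\psi\|_{m-1}\lesssim\tau^{-1/2}M,\qquad\|(\nabla q,\nabla\psi,\nabla^2\psi,\nabla^2\zeta)\|_m\lesssim M,\\
\|(q,\psi,\nabla b)\|_{m+1}\lesssim\sqrt\tau M,\qquad\|(a,\zeta)\|_m\lesssim\tau M.
\end{gathered}
$$
Note that $\mathcal Q(u)-\mathcal Q(\bar u)$ is bilinear in $\nabla(u+\bar u)$ and $\nabla\psi$. The product rule (2.3) now gives
$$
\sqrt\tau\|f_0\|_m\lesssim\sigma M,\qquad\|f_a\|_{m+1}+\|(f_\psi,f_b)\|_m+\sqrt\tau\,\|(f_\psi,f_q)\|_{m-1}\lesssim B.\tag{3.9}
$$

In Steps 2–4 we fix $j\in\{0,\dots,m\}$.

**Step 2: the symmetric energy.** Put
$$
S_j=\tfrac12\|\nabla^{j+1}(a,\psi)\|^2+\tfrac1{2(\gamma-1)}\|\nabla^{j+1}b\|^2 .
$$
Since $\|(\theta-1)\nabla q\|_m\lesssim\sigma M$, in this step and the next we may replace $\theta\nabla q$ by $\nabla q=\nabla a+\nabla b$. The constant-coefficient first-order terms then cancel in $S_j'$.

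For the transport term, integrate the top-order part by parts and use (2.3):
$$
\tau^j\big|\langle\nabla^{j+1}(u\cdot\nabla a),\nabla^{j+1}a\rangle\big|\lesssim[\nabla u]_m\|\nabla a\|_m^2\lesssim(\sigma\tau^{-1}+\tau^{-n/4}M)N^2\lesssim\sigma M^2 .
$$
The last step uses $N\le\sqrt\tau M$ and (3.2). In the terms with $f_\psi$ and $f_b$, move one derivative onto $\psi$ and $b$. By (3.9),
$$
S_j'+c\|\nabla^{j+2}(\psi,b)\|^2\le C\tau^{-j}BM.\tag{3.10}
$$

**Step 3: the cross term.** Put $K_j=\langle\nabla^j\psi,\nabla^j\nabla q\rangle$. Then
$$
K_j'=\langle\nabla^j\psi_t,\nabla^j\nabla q\rangle-\langle\nabla^j\operatorname{div}\psi,\nabla^jq_t\rangle .
$$
By (3.6), (3.8) and (3.9),
$$
K_j'+\tfrac12\|\nabla^{j+1}q\|^2\le C\|\nabla^{j+1}\psi\|^2+C\|\nabla^{j+2}(\psi,b)\|^2+C\tau^{-j}BM.\tag{3.11}
$$

**Step 4: the acoustic energy.** Put
$$
w=\psi-k\nabla\zeta,\qquad Z=(q,w),\qquad\mathcal AZ=(\gamma\operatorname{div}w,\ \theta\nabla q).
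$$
We have $\zeta_t-b_t=(\theta-1)b_t+\zeta\,\partial_t\log\bar\theta$ and $\|b_t\|_m\lesssim M+B$. So $\|\zeta_t-b_t\|_m\lesssim B$. By (3.6),
$$
Z_t+\mathcal AZ=(f_q,\ J+f_w),\qquad J=\mathcal L\psi+k(\gamma-1)\nabla\operatorname{div}\psi-\gamma k^2\nabla\Delta b,\tag{3.12}
$$
where $f_w=f_\psi-k\nabla(f_b+\zeta_t-b_t)$. Moreover
$$
\|Z\|_m\lesssim N,\quad\|Z\|_{m+1}\lesssim\sqrt\tau M,\quad\sqrt\tau\|J\|_{m-1}\lesssim M,\quad\sqrt\tau\|(f_q,f_w)\|_{m-1}\lesssim B.\tag{3.13}
$$

The commutator of $\nabla^j$ with $\mathcal A$ is too large to be an error, so we differentiate with $\mathcal A$ itself. This operator is skew-symmetric for
$$
\langle Z,Z'\rangle_\theta=\int\big(\gamma^{-1}qq'+\theta^{-1}w\cdot w'\big).
$$
Define
$$
A_j(Z,Z')=\gamma^{-j}\langle\mathcal A^jZ,\mathcal A^jZ'\rangle_\theta+\big\langle\nabla^{j-1}\operatorname{curl}(w/\theta),\nabla^{j-1}\operatorname{curl}(w'/\theta)\big\rangle,
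$$
omitting the curl term if $j=0$ or $n=1$. Skew-symmetry and $\operatorname{curl}\nabla=0$ give
$$
A_j(Z,\mathcal AZ)=0.
$$
If $\theta$ is replaced by $1$, then by Plancherel's theorem $A_j$ becomes
$$
A_j^0(Z,Z')=\gamma^{-1}\langle\nabla^jq,\nabla^jq'\rangle+\langle\nabla^jw,\nabla^jw'\rangle .
$$

Each argument of $A_j$ undergoes $j$ differentiations and some multiplications by $\theta^{\pm1}$. Replace these factors by $1$ one at a time, and pair $\|\cdot\|_i$ with $\|\cdot\|_{-i}$. By (2.2), (2.3) and (3.7),
$$
\tau^j\big|(A_j-A_j^0)(Z,Z')\big|\lesssim\sigma\|Z\|_{m+i}\|Z'\|_{m-i}\qquad(i=0,1).\tag{3.14}
$$

Let $\dot A_j$ be the form obtained by differentiating the coefficients of $A_j$ in time. Each of its terms has one factor $\theta_t$. Estimate the argument containing that factor in $\|\cdot\|_{-1}$ and the other in $\|\cdot\|_1$. Then only $[\theta_t]_{m-1}$ is needed, and
$$
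\tau^j|\dot A_j(Z,Z)|\lesssim\sigma\tau^{-1}\|Z\|_{m+1}\|Z\|_{m-1}\lesssim\sigma M^2 .
$$

Combining these facts with (3.8), (3.12) and (3.13), we get
$$
\tfrac12\tfrac d{dt}A_j(Z,Z)=\langle\nabla^j(\psi-k\nabla b),\nabla^jJ\rangle+O(\tau^{-j}BM).
$$
One integration by parts and Young's inequality give
$$
\tfrac d{dt}A_j(Z,Z)+\mu\|\nabla^{j+1}\psi\|^2\le C\|\nabla^{j+2}b\|^2+C\tau^{-j}BM.\tag{3.15}
$$

**Step 5: summation.** With fixed constants $1\ll C_1\ll C_2$, put
$$
E_j=K_j+C_1A_j(Z,Z)+C_2S_j,\qquad D_j=\|\nabla^{j+1}(q,\psi)\|^2+\|\nabla^{j+2}(\psi,b)\|^2 .
$$
Also put $D_{-1}=\|V\|^2$. By (3.10), (3.11) and (3.15),
$$
E_j'+cD_j\le C\tau^{-j}BM .
$$
Let $E_j^0$ be $E_j$ with $A_j$ replaced by $A_j^0$ and $w$ by $\psi-k\nabla b$. By (3.8) and (3.14), $|E_j-E_j^0|\lesssim\sigma\tau^{-j}N^2$. By the choice of $C_1$ and $C_2$,
$$
E_j^0\sim\|\nabla^j(q,\psi)\|^2+\|\nabla^{j+1}V\|^2\lesssim D_{j-1}+D_j .
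$$

Set $\tau_\vartheta=1+\vartheta t$ and $E=\sum_{j=0}^m\tau_\vartheta^jE_j$. For $i=0,1$, with constants independent of $\vartheta\in(0,1)$,
$$
(\tau_\vartheta^iE)'+c\sum_{j=0}^m\tau_\vartheta^{i+j}D_j\le C\vartheta\sum_{j=1-i}^m\tau_\vartheta^{i+j-1}(D_{j-1}+D_j)+C\tau^iBM .
$$
Fix $\vartheta$ small. The sum on the right is then absorbed, except for the term $D_{-1}$ when $i=1$. Since $\tau_\vartheta\sim\tau$, we obtain (3.3)–(3.5). ∎

## 4. The planar solution

In this section $n=1$ and $x=x_1$. Put
$$
\chi=\arctan y,\qquad g=\chi_x=\frac1{\sqrt\tau\,(1+y^2)},\qquad G=g+\tau^{-1}.
$$

**Proposition 3.** *For small $\delta$ the planar solution is global, and*
$$
[(\bar\rho-1,\bar\theta-1)]_{11}+\sqrt\tau\,[(\bar u,\bar p-1)]_{11}\lesssim\delta,\tag{4.1}
$$
$$
|\partial_x^j(\bar\rho,\bar\theta)|\lesssim\delta\tau^{-j/2}\big(e^{-c_0y^2}+\tau^{-1/2}\big)\qquad(1\le j\le3),\tag{4.2}
$$
$$
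\int_0^t\Lambda\,dt'\lesssim\delta^2\log(2+t),\qquad\text{where }\ \Lambda=\sum_{j=1}^3\tau^{j+1}\int_{\mathbb R}G\,|\partial_x^j\log\bar p|^2dx.\tag{4.3}
$$
*Moreover $\|(\bar\rho-\tilde\rho,\bar u-\tilde u,\bar\theta-\tilde\theta)\|_\infty\lesssim\delta\tau^{-11/16}$.*

*Proof.* In this proof we write $(\rho,u,\theta)$ for the planar solution. We use Section 3 with $m=11$.

**Step 1: the reference state.** The profile satisfies $\tilde\rho_t=k(\log\tilde\rho)_{xx}$ and $\tilde\rho\tilde u=-k(\log\tilde\rho)_x$. As reference state take $(\tilde\rho,\tilde u,(1+\pi)/\tilde\rho)$, where
$$
\pi=k\tilde\rho_t/\tilde\rho+\nu\tilde u_x-\tilde\rho\tilde u^2 .
$$
Its pressure is $1+\pi$, and it solves the mass and momentum equations exactly. Since $\tilde u_x=k(1/\tilde\rho)_{xx}$, its residual is given by
$$
(1+\pi)\mathcal R=\gamma^{-1}(\pi_t+\tilde u\pi_x)+\pi\tilde u_x-k(\pi/\tilde\rho)_{xx}-\beta\nu\tilde u_x^2 .
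$$
The functions $\sqrt\tau\,\tilde u$, $\tau\pi$ and $\tau^2(1+\pi)\mathcal R$ depend only on $y$. By (2.4), they and their $y$-derivatives are $O(\delta e^{-c_0y^2})$. Hence the first three terms of (3.2) are $O(\delta)$, and
$$
N(0)\lesssim\delta,\qquad F\lesssim\delta M+\delta\tau^{-5/4}.
$$

Take $\sigma=\sqrt\delta$. We work on a time interval on which
$$
\tau^{1/4}N+\|Y\|_\infty\le\sigma/2,\tag{4.4}
$$
where $Y$ is defined in Step 2. Then (3.2) holds. Put
$$
z=\tilde\rho\theta-1=(1+\pi)e^b-1,\qquad v=(\phi,\psi,z).
$$
Since $\|V\|\lesssim\|v\|+\delta\tau^{-3/4}$, estimates (3.1) and (3.5) give
$$
(\tau_\vartheta E)'+c\tau M^2\le C\|v\|^2+C\delta^2\tau^{-3/2}.\tag{4.5}
$$
So we only have to control $\int\|v\|^2dt$.

**Step 2: antiderivatives.** Define $Y=(\Phi,\Psi,W)$ by $Y(0)=0$ and
$$
\begin{aligned}
\Phi_t&=\tilde\rho\tilde u-\rho u,\\
\Psi_t&=1-p-\rho u^2+\nu u_x+k\tilde\rho_t/\tilde\rho,\\
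W_t&=k\theta_x-pu+\beta(\nu uu_x-\tfrac12\rho u^3).
\end{aligned}
$$
The right sides lie in $C_tH^{11}$. Conservation of mass, momentum and energy, with the choice of initial data, gives
$$
\Phi_x=\phi,\qquad\Psi_x=\rho u-\tilde\rho\tilde u,\qquad\gamma W_x=p-1+\tfrac{\gamma-1}2\rho u^2 .
$$
Using $\tilde\rho p=\rho(1+z)$ and $k\tilde\rho\theta_x=kz_x+\tilde\rho\tilde u(1+z)$, we obtain the exact system
$$
\Phi_t+\Psi_x=0,\qquad\Psi_t+\gamma W_x=\nu\psi_x+r_1,\qquad\tilde\rho W_t+\Psi_x=kz_x+r_2,\tag{4.6}
$$
where
$$
r_1=\nu\tilde u_x+k\tilde\rho_t/\tilde\rho-\tfrac{3-\gamma}2\rho u^2,\qquad r_2=-z\Psi_x+\beta\tilde\rho(\nu uu_x-\tfrac12\rho u^3).
$$
In particular $\Sigma=\tilde\rho W-\Phi$ satisfies $\Sigma_t=kz_x+r_2+\tilde\rho_tW$.

Let $g_1=\delta\tau^{-1/2}g$. Then $|\tilde\rho_x|\lesssim\delta g$, $|\tilde\rho_t|\lesssim g_1$ and $|r_1|\lesssim g_1+\psi^2$. Since $p=(1+\phi/\tilde\rho)(1+z)$,
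$$
\begin{gathered}
\Psi_x=\psi+O(\sigma|v|),\qquad\gamma W_x=\phi+z+O(\sigma|v|+g_1),\\
\gamma W_x+\Sigma_x/\beta=z/\beta+O(\sigma|v|+g_1+\delta g|W|).
\end{gathered}\tag{4.7}
$$

**Step 3: the estimate for $Y$.** Put $\ell^2=\int g(\Psi^2+W^2)$ and
$$
\mathrm{Err}=\sigma(\|v\|^2+\ell^2+\tau M^2)+\delta\tau^{-1/2}(\|v\|+\ell)+\tau^{-5/4}(\delta^2+\|Y\|^2).
$$
We have $g\le1$, $\int g\lesssim1$, $\|\phi_x\|\lesssim\sqrt\tau M$, and
$$
\|uu_x\|+\|u^3\|\lesssim\sigma\tau^{-1/2}(\delta\tau^{-3/4}+M),\qquad\|g_1W\|\le\delta\tau^{-3/4}\ell .
$$
With $\|Y\|_\infty\le\sigma$, the Cauchy–Schwarz inequality gives
$$
\int|r_1|\,|(\Psi,W,\phi)|+\int\big(|r_2|+g_1|W|\big)|Y|+\int|v|\big(\sigma|v|+\sigma|\phi_x|+g_1+\delta g|W|\big)\lesssim\mathrm{Err}.\tag{4.8}
$$

Consider the functionals
$$
L_1=\tfrac12\int\big(\Psi^2+\gamma\tilde\rho W^2+\Sigma^2/\beta\big),\qquad L_2=\int\big(\Psi\phi+\tfrac\nu2\phi^2\big),\qquad L_3=-\int\chi\tilde\rho W\Psi .
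$$
By (4.6) and (4.8), up to terms $O(\mathrm{Err})$,
$$
\begin{aligned}
L_1'&=-\nu\int\psi\Psi_x-k\int z(\gamma W_x+\Sigma_x/\beta),\\
L_2'&=-\gamma\int\phi W_x+\int\Psi_x^2+\nu\int\phi_x(\Psi_x-\psi),\\
L_3'&=-\tfrac12\int\big(g\Psi^2+\gamma(\chi\tilde\rho)_xW^2\big)+\int\big(kz(\chi\Psi)_x+\nu\psi(\chi\tilde\rho W)_x\big)-\int\chi_t\tilde\rho W\Psi .
\end{aligned}
$$
Here $(\chi\tilde\rho)_x=(1+O(\delta))g$ and $|\chi_t|\le\tau^{-3/4}\sqrt g$. So the last two integrals are $O(\|v\|^2+\ell\|v\|+\tau^{-3/4}\ell\|Y\|+\mathrm{Err})$. Inserting (4.7) and using (4.8) again, we get
$$
\begin{aligned}
L_1'+\nu\|\psi\|^2+(k/\beta)\|z\|^2&\le C\,\mathrm{Err},\\
L_2'+\tfrac12\|\phi\|^2&\le C\|(\psi,z)\|^2+C\,\mathrm{Err},\\
L_3'+\tfrac14\ell^2&\le C\|v\|^2+C\,\mathrm{Err}.
\end{aligned}
$$

For a small fixed $c_1>0$, put
$$
L=L_1+c_1L_2+c_1^2(L_3+\tau_\vartheta E).
$$
Since $\|V\|\lesssim\|\phi\|+N_0$, (3.3) gives $L\sim\|Y\|^2+\tau N^2$ for small $\delta$. Combine the three inequalities with (4.5), and absorb the first two terms of $\mathrm{Err}$ by smallness and Young's inequality. The result is
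$$
L'+c\tau M^2\le C\tau^{-5/4}L+C\delta^2\tau^{-1}.
$$
Gronwall's inequality yields
$$
\|Y\|^2+\tau N^2+\int_0^t(1+t')M^2\,dt'\lesssim\delta^2\log(2+t).\tag{4.9}
$$

In particular $\tau^{1/4}N\lesssim\delta$. The formulas for $Y_x$ give $\|Y_{xx}\|\lesssim N+\delta\tau^{-1/2}$, so
$$
\|Y\|_\infty\lesssim\|Y\|^{3/4}\|Y_{xx}\|^{1/4}\lesssim\delta .
$$
This strictly improves (4.4). By continuity the solution is global, and (4.9) holds for all $t$. Estimate (4.1) follows from $\tau^{1/4}N\lesssim\delta$, (2.2) and (3.1).

**Step 4: pointwise bounds.** By (3.1) and (4.9),
$$
\|\Phi\|_{13}\lesssim\|\Phi\|+\tau N\lesssim\delta\sqrt{\tau\log(2+t)} .
$$
Interpolate this with the bound for $\|\Phi\|$, and use $\|\phi\|_r\le\tau^{-1/2}\|\Phi\|_{r+1}$. We get
$$
\|V\|_r\lesssim\|\phi\|_r+N\lesssim\delta\sqrt{\log(2+t)}\;\tau^{-1/2+(r+1)/26}\qquad(0\le r\le11).
$$
For $r=4$ this gives $[V]_4\lesssim\delta\tau^{-1/2}$. With (2.4) and the one-dimensional Sobolev inequality, this proves (4.2).

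For $r=0,1$ it gives
$$
\|V\|_\infty^2\lesssim\|V\|\|V_x\|\lesssim\delta^2\tau^{-18/13}\log(2+t)\lesssim\delta^2\tau^{-11/8}.
$$
The reference state differs from the contact profile by $O(\delta/\tau)$, so the last assertion of the proposition follows.

**Step 5: local decay of the pressure.** We have $\log p=\log(1+\pi)+q$. The first summand contributes $O(\delta^2/\tau)$ to $\Lambda$. So it suffices to prove (4.3) for
$$
\Lambda_q=\sum_{j=1}^3\tau^{j+1}\int G|\partial_x^jq|^2 .
$$
We use the multiplier $\chi$ once more. By (3.12),
$$
\begin{aligned}
\frac d{dt}\int\chi\,\partial_x^jq\,\partial_x^jw={}&\tfrac12\int g\big(\theta|\partial_x^jq|^2+\gamma|\partial_x^jw|^2\big)+\int\chi\,\partial_x^jq\,\big(\tfrac12\theta_x\partial_x^jq-[\partial_x^j,\theta]q_x\big)\\
&+\int\big(\chi_t\,\partial_x^jq\,\partial_x^jw+\chi\,\partial_x^jf_q\,\partial_x^jw+\chi\,\partial_x^jq\,\partial_x^j(J+f_w)\big).
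\end{aligned}
$$
Let $I=\sum_{j=1}^3\tau^{j+1}\int\chi\,\partial_x^jq\,\partial_x^jw$. Then $|I|\lesssim\tau N^2$.

By (4.2), $|\partial_x^i\theta|\lesssim\delta\tau^{-(i-1)/2}G$ for $1\le i\le3$. So the second integral contributes $O(\delta\Lambda_q)$ to $I'$. The third integral, the derivative of $\tau^{j+1}$, and the replacement of $g$ by $G$ together contribute
$$
O\big(\|Z\|_3^2+\tau\|Z\|_3\|(f_q,J+f_w)\|_3\big)=O\big(\tau M^2+\delta^2\tau^{-3/2}\big).
$$
Here we used $|\chi_t|\le\tau^{-1}$, (3.13) and the bound for $F$. Therefore
$$
c\Lambda_q\le I'+C\tau M^2+C\delta^2\tau^{-3/2}.
$$
Integrating in time and using (4.9) proves (4.3). ∎

## 5. Proof of Theorem 1

We now use Section 3 with $n=m=3$. The reference state is the planar solution, so $\mathcal R=0$. We work on a time interval on which
$$
N\le\sigma_1\tau^{1/8},\tag{5.1}
$$
where $\sigma_1>0$ is a small constant independent of $\delta$. By (4.1), assumption (3.2) holds with
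$$
\sigma=C_3\delta+\sigma_1\tau^{-1/8}
$$
for some constant $C_3\ge1$.

Let $s=b-\beta q$ be the entropy perturbation, so that $h=\gamma\bar\theta(e^s-1)$. Put
$$
I_0=\|\sqrt\omega\,s\|,\qquad I_1=\|\sqrt\omega\,\nabla s\|,\qquad I_2=\|\sqrt{-\omega_t}\,s\|,\qquad X^2=N^2+I_0^2 .
$$

**Step 1: the weight.** Write $\omega=\tau^{-1}+\omega_1$. Then $0<\omega_1<1$, and
$$
-\omega_t=\tau^{-2}+\tau^{-1}(1+\alpha_0y^2)\,\omega_1(1-\omega_1),\qquad\partial_1\omega=2\alpha_0\tau^{-1/2}y\,\omega_1(1-\omega_1).
$$
Hence
$$
\omega\sim\min\{1,\tau^{-1}e^{\alpha_0y^2}\},\qquad-\omega_t\ge\tau^{-2},\qquad|\nabla\omega|^2\le4\alpha_0\,\omega\,(-\omega_t).\tag{5.2}
$$
Since $\alpha_0\le2c_0$, (4.2) and (5.2) give
$$
\sqrt\omega\,|\nabla(\bar\rho,\bar\theta)|\lesssim\delta\tau^{-1},\qquad G^{-2}\le\min\{\tau^2,\tau(1+y^2)^2\}\lesssim\tau^2\omega.\tag{5.3}
$$

**Step 2: the entropy.** By (2.1), $D_u\log(\theta p^{-\beta})=\mathcal H$. Therefore
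$$
s_t-k\Delta\zeta=f_0-u\cdot\nabla s-\psi\cdot\nabla\log(\bar\theta\bar p^{-\beta})=:f_s .
$$
Also $\nabla\zeta=\theta\nabla s+\beta\theta\nabla q+(e^b-1)\nabla\bar\theta$. By (3.1), (3.7), (3.9) and (5.3),
$$
\|\sqrt\omega f_s\|\lesssim\sigma\tau^{-1/2}(M+I_1),\qquad\|\sqrt\omega\,(\nabla\zeta-\theta\nabla s)\|\lesssim M_0+\sigma M .
$$
Multiply the equation by $\omega s$ and integrate by parts. Using $\frac12\le\theta\le2$ and (5.2), we get
$$
\tfrac12(I_0^2)'+\tfrac k2I_1^2+\tfrac12I_2^2\le4k\sqrt{\alpha_0}\,I_1I_2+C(I_1+I_2)(M_0+\sigma M)+C\sigma\tau^{-1/2}I_0(M+I_1).
$$
Since $\alpha_0\le1/(64k)$, the first term on the right is at most $\frac k4I_1^2+\frac14I_2^2$. Recalling that $M^2=M_0^2+\tau^{-1}N^2$, we obtain
$$
(I_0^2)'+c(I_1^2+I_2^2)\le CM_0^2+C\sigma\tau^{-1}X^2.\tag{5.4}
$$

**Step 3: the term $F$.** We have $|\nabla^jG^{\pm1/2}|\lesssim\tau^{-j/2}G^{\pm1/2}$ and $|\zeta|\lesssim|s|+|q|$. By (5.3) and (3.1),
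$$
\|G^{-1/2}\zeta\|_2^2=\big\langle G^{-1/2}\zeta,(1-\tau\Delta)^2(G^{-1/2}\zeta)\big\rangle\lesssim\|G^{-1}\zeta\|\,\|\zeta\|_4\lesssim\tau^{3/2}X^2 .
$$
By (2.2) in one dimension, $[G^{1/2}\partial_1\log\bar p]_2^2\lesssim\tau^{-5/2}\Lambda$. The product rule gives
$$
F^2=\tau\|\zeta\nabla\log\bar p\|_2^2\lesssim\Lambda X^2,\qquad\text{so}\qquad FM\le\delta M^2+C\delta^{-1}\Lambda X^2.\tag{5.5}
$$

**Step 4: Gronwall's inequality.** Put $\mathcal E=E+c_2I_0^2$, with $c_2>0$ small and fixed. Since $\omega\ge\tau^{-1}$ and $|V|\lesssim|(q,\psi,s)|$, we have $N^2\lesssim N_0^2+I_0^2$. So (3.3) gives $\mathcal E\sim X^2$ when $\sigma_1$ and $\delta_0$ are small. By (3.4), (5.4) and (5.5),
$$
\mathcal E'+c(M_0^2+I_1^2+I_2^2)\le C\big(\sigma\tau^{-1}+\delta^{-1}\Lambda\big)\mathcal E .
$$
By (4.3) and the choice of $\sigma$, the coefficient of $\mathcal E$ has integral at most $C+2C_0\delta\log\tau$ over $[0,t]$, for some constant $C_0$. Put $\eta=C_0\delta$. Since $X(0)\lesssim\varepsilon$, multiplying by the integrating factor gives
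$$
\tau^{-2\eta}X^2+\int_0^t(1+t')^{-2\eta}(M_0^2+I_1^2+I_2^2)\,dt'\lesssim\varepsilon^2.\tag{5.6}
$$

Choose $\delta_0$ so that $C_0\delta_0<1/8$, and choose $\varepsilon_0\ll\sigma_1$. Then (5.1) holds initially, and (5.6) strictly improves it. Since $\|V\|_{H^4}\lesssim\sqrt\tau N$, the solution is global and (5.6) holds for all $t$. The lower bounds for $\rho$ and $\theta$ follow from (3.7). Uniqueness and the stated regularity follow from the local theory.

**Step 5: the stated estimates.** By (2.3) and (3.1),
$$
\|(U,h)\|_4\lesssim\sqrt\tau N,\qquad\|(q,\psi,p-\bar p)\|_3\lesssim N .
$$
With (2.2) and $N\lesssim\varepsilon\tau^\eta$, these bounds give (1.2). Since $|h|\lesssim|s|$, they also give $\mathcal N\lesssim X^2$.

Next, $|\nabla h|\lesssim|\nabla s|+|s||\nabla\bar\theta|$. By (5.2) and (5.3), the two terms of $\mathcal D$ containing $h$ are $O(I_1^2+I_2^2)$. By (3.8) and $a=q-b$, the other terms are bounded by a constant times
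$$
M_0^2+\tau^{-2}\big(\|a\|_4^2+\|(\psi,b)\|_5^2\big)\lesssim M_0^2+\tau^{-2}\|V\|^2\lesssim M_0^2+I_2^2+\tau^{-2}N^2 .
$$
Since $\tau^{-2}$ is integrable, (5.6) implies (1.3). This proves Theorem 1. ∎

Combining (1.2) with the last assertion of Proposition 3 also gives convergence to the contact profile:
$$
\|(\rho-\tilde\rho,\,u-\tilde ue_1,\,\theta-\tilde\theta)(t)\|_\infty\lesssim\varepsilon\tau^{-1/4+\eta}+\delta\tau^{-11/16}.
$$

## References

[Al] T. Alazard, Low Mach number limit of the full Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 180 (2006), 1–73.

[DHLX] R.-J. Duan, F. Huang, R. Li and L. Xu, Asymptotic stability of planar entropy wave for 3-d Navier–Stokes equations in Eulerian coordinates, arXiv:2511.15498.

[DP] C. J. van Duyn and L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, *Nonlinear Anal.* 1 (1977), 223–233.

[Go] J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, *Arch. Ration. Mech. Anal.* 95 (1986), 325–344.

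[HLWX] F. Huang, R. Li, X. Wu and L. Xu, Nonlinear stability of planar contact waves for the 3-D compressible Navier–Stokes equations in the whole space, arXiv:2611.09485.

[HMX] F. Huang, A. Matsumura and Z. Xin, Stability of contact discontinuities for the 1-D compressible Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 179 (2006), 55–77.

[HWW] F. Huang, T.-Y. Wang and Y. Wang, Diffusive wave in the low Mach limit for compressible Navier–Stokes equations, arXiv:1603.07379.

[HXY] F. Huang, Z. Xin and T. Yang, Contact discontinuity with general perturbations for gas motions, *Adv. Math.* 219 (2008), 1246–1297.

[LL1] J. Li and Z. Liu, Asymptotic stability of planar viscous contact waves for the three-dimensional full compressible Navier–Stokes equations in the whole space, arXiv:2611.11530.

[LL2] J. Li and Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.

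[LWX] L. Liu, S. Wang and L. Xu, Optimal decay rates to the contact wave for 1-D compressible Navier–Stokes equations, arXiv:2310.12747.

[MN] A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, *J. Math. Kyoto Univ.* 20 (1980), 67–104.

[MS] G. Métivier and S. Schochet, The incompressible limit of the non-isentropic Euler equations, *Arch. Ration. Mech. Anal.* 158 (2001), 61–90.

[VH] A. I. Vol'pert and S. I. Hudjaev, On the Cauchy problem for composite systems of nonlinear differential equations, *Math. USSR-Sb.* 16 (1972), 517–544.
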